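\documentclass[aps,pre,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Activity patterns on random scale-free networks: Frozen hubs and a
logarithmic lower bound on the decay time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study how long local majority-rule dynamics takes to order a disordered spin
pattern on a random network with $N$ vertices and degree distribution
$P(k)\propto k^{-\gamma}$. Mean-field theory predicts a decay time of order
$\ln N$ for $\gamma>5/2$ and a bounded decay time for $2<\gamma<5/2$.
Simulations have been read both for and against this prediction. We prove that
the fast regime does not exist. For every $\gamma>2$ and every minimal degree,
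the decay time is at least a constant times $\ln N$, except with probability
$\exp(-N^{1-a})$ for some $a>0$. The result holds for (i) parallel and
(ii) random sequential updating, on (A) multi-networks and (B) simple-networks,
with random tie-breaking and without a structural degree cut-off. It remains
true if any $N^{1-a}$ vertices, for instance the largest hubs, are controlled
from outside. The reason is that a hub polarizes its own neighbors and is then
held in place by them. We show that this echo does not fade with time, so that
hubs block the spreading of order.
\end{abstract}

\maketitle

\section{Introduction}

The hubs of a scale-free network make it very small. If the degree distribution
decays as $k^{-\gamma}$ with $2<\gamma<3$, typical distances between its $N$
vertices are of order $\ln\ln N$ \cite{CH}, and a signal with independent
exponential delays on the edges crosses it in bounded time \cite{BHH}. It is
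natural to ask whether hubs also speed up collective decisions. The simplest
model for such decisions is local majority-rule dynamics, or zero-temperature
Glauber dynamics, in which each spin aligns with most of its neighbors.

Zhou and Lipowsky \cite{ZL05,ZL07} studied the decay time $t_d$ after which a
disordered pattern has acquired macroscopic order. Their mean-field theory
gives $t_d\sim\ln N$ for $\gamma>5/2$ and an $N$-independent $t_d$ for
$2<\gamma<5/2$. Castellano and Pastor-Satorras \cite{CPS} refined this theory
but found no change at $\gamma=5/2$ in their simulations. They observed
ordering times that grow with $N$, as well as runs that never order, and traced
the discrepancy to correlations between a spin and its local field. Their
networks had the degree cut-off $N^{1/2}$. The simulations of
Ref.~\cite{ZL07}, which have no such cut-off, were reported to confirm the
bounded decay time, most clearly on networks without multiple edges.

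To our knowledge, no rigorous result has decided this question. Kanoria and
Montanari \cite{KM} analyzed the parallel dynamics on regular trees, and
Benjamini {\it et al.} \cite{BCOTT} studied its convergence on unimodular
graphs. Goel and Sah \cite{GS} recently proved ordering in bounded time on
Erd\H{o}s--R\'enyi graphs whose mean degree is a positive power of $N$. On
preferential attachment graphs, a polling variant orders in time
$O(\ln\ln N)$ if it starts from a sufficiently large bias \cite{ABF}.

In this article we prove that $t_d\ge c\ln N$, with high probability, for all
$\gamma>2$. For $\gamma>3$, a bound of this order follows from the finite
speed at which signals travel. The new range is $2<\gamma\le3$, which contains
the whole interval where fast relaxation was predicted. There the speed of
signals can give no more than $\ln\ln N$ for parallel updating and a constant
for random sequential updating.

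The proof rests on a feedback effect. A vertex of degree $k$ biases each of its
neighbors and receives back a field of order $k$, which exceeds the
fluctuations of order $\sqrt{k}$. Such feedback appears as the response term of
the dynamic cavity method \cite{KM}. Its role at hubs is known for the
equilibrium Ising model \cite{Merger} and for the contact process \cite{CD}.
The difficulty here is to control it for all times at once, although spins with
tied fields may keep flipping forever.

Section~\ref{sec:model} defines the model and states the theorem. In
Sec.~\ref{sec:cavity} we show that hubs freeze on a random tree, and in
Sec.~\ref{sec:range} that a spin is therefore determined by few vertices.
Sections~\ref{sec:multi} and \ref{sec:simple} carry these results over to
multi-networks and simple-networks. Section~\ref{sec:end} explains where the
exponent $5/2$ is lost and lists what remains open.

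\section{Scale-free networks and majority-rule dynamics}
\label{sec:model}

\subsection{Scale-free degree sequences}

Fix $\gamma>2$ and an integer $k_0\ge1$, and let $P(k)\propto k^{-\gamma}$ for
$k\ge k_0$. We consider degrees $k_1,\dots,k_N\ge k_0$ with even sum $2M$. Let
$N_k$ be the number of vertices of degree $k$. Our only assumption is that
\begin{equation}
\sum_k k\,\bigl|N_k/N-P(k)\bigr|\le N^{-\delta}
\label{eq:D}
\end{equation}
for some fixed $0<\delta\le1/2$. The random degree sequences of
Refs.~\cite{ZL07,CPS} satisfy (\ref{eq:D}) with probability tending to one, see
the Appendix.

\subsection{Multi-networks and simple-networks}

A \emph{multi-network} is obtained by giving vertex $i$ a set of $k_i$
half-edges and pairing all half-edges uniformly at random. A
\emph{simple-network} is a multi-network conditioned to have no
self-connections and no multiple edges. It is uniformly distributed over the
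simple graphs with the given degrees.

\subsection{Local majority-rule dynamics}

Vertex $i$ carries a spin $\sigma_i=\pm1$. Its local field $h_i$ is the sum,
over its half-edges, of the spins at their far ends. An update sets $\sigma_i$
to the sign of $h_i$ just before the update. If $h_i=0$, a fair coin decides.

In \emph{parallel} updating, time is an integer and all vertices are updated at
$t=1,2,\dots$. In \emph{random sequential} updating, one uniformly chosen vertex
is updated per time step $1/N$. In the proofs we let each vertex update at the
times of an independent Poisson process of rate one, and we return to discrete
steps at the end of Sec.~\ref{sec:multi}. Trajectories are piecewise constant
and right-continuous. The initial spin, update times and coins of a vertex are
called its \emph{marks}.

\subsection{Decay time of disordered patterns}

As in Ref.~\cite{ZL07}, order is measured by
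\begin{equation}
\Lambda(t)=\frac1N\sum_i\sigma_i(t),\qquad
y(t)=Q(t)-\frac12=\frac1{4M}\sum_i k_i\sigma_i(t),
\end{equation}
where $Q$ is the probability that a random half-edge belongs to an up spin. The
decay time $t_d$ is the first time at which $|\Lambda|\ge1/2$ or $|y|\ge1/4$.
A \emph{random} initial pattern consists of independent fair spins. For even
$N$, a \emph{balanced} initial pattern is a random one conditioned on
$\Lambda(0)=y(0)=0$, the constraint used in Ref.~\cite{ZL07}.

\begin{theorem}
There are constants $a,\alpha,\beta_0>0$, depending only on $\gamma$, $k_0$ and
$\delta$, with the following property. Let $N$ be sufficiently large, let
{\rm(\ref{eq:D})} hold, and let $N^{-a}\le\beta\le\beta_0$. Take either network
ensemble, either updating scheme, and a random or balanced initial pattern.
Then, with probability at least $1-e^{-\beta N}$,
\begin{equation}
|\Lambda(t)|+|y(t)|\le\beta^{\alpha}
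\qquad\text{for all}\quad 0\le t\le\alpha\ln(1/\beta).
\label{eq:main}
\end{equation}
On the same event, {\rm(\ref{eq:main})} continues to hold if arbitrary
trajectories are imposed on an arbitrary set $F$ of at most $\beta N$ vertices.
In particular, the choice $\beta=N^{-a}$ gives
\begin{equation}
\Prob\bigl(t_d>a\alpha\ln N\bigr)\ge1-\exp(-N^{1-a}).
\label{eq:td}
\end{equation}
\end{theorem}

The set $F$ and its trajectories may depend on the network and on all marks.
The theorem therefore also covers biased initial patterns. Independent spins of
mean $\beta/2$ arise from fair ones by changing, with high probability, at most
$\beta N$ of them, so their decay time exceeds $\alpha\ln(1/\beta)$. For
$\gamma<5/2$, mean-field theory predicts instead a decay time that stays
bounded as the bias vanishes \cite{CPS}.

\section{Cavity analysis}
\label{sec:cavity}

Throughout Secs.~\ref{sec:cavity} and \ref{sec:range} we fix a degree cut-off
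$\Delta$, larger than a suitable constant, and a time horizon $1\le T\le\Delta$.
The letters $C$ and $c$ denote positive constants that may change from line to
line. They depend only on $\gamma$ and $k_0$, and never on $\Delta$ or $T$. Let
$\pi(k)\propto kP(k)$ be normalized on $k_0\le k\le\Delta$, so that
$ck^{1-\gamma}\le\pi(k)\le Ck^{1-\gamma}$.

A \emph{branch} is a rooted tree in which each vertex independently has a
degree $k$ drawn from $\pi$, has $k-1$ children, and has independent marks with
a fair initial spin. The remaining edge of the root carries an \emph{input}
$f(t)\in\{-1,0,1\}$, which is added to the field of the root. We write $S^f(t)$
for the spin of the root, and $S^+$, $S^0$, $S^-$ for constant inputs. The tree
$\cT_k$ consists of a marked root joined to $k$ independent branches. Since the
degrees are bounded, each spin at a finite time depends almost surely on
finitely many marks, and the dynamics is well defined.

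We use four elementary properties, as in the cavity method of Ref.~\cite{KM}.
\begin{enumerate}
\item[(P1)] For fixed marks, $S^f$ is increasing in $f$ and in the initial
spins.
\item[(P2)] Reversing all initial spins and coins turns $S^f$ into $-S^{-f}$.
\item[(P3)] If a branch is attached to a vertex $v$, its root follows $S^f$,
where $f$ is the trajectory of $v$. The value $S^f(t)$ depends on $f$ only at
times before $t$.
\item[(P4)] For parallel updating, $S^f(t)$ depends on $f$ only through
$f(t-1),f(t-3),\dots$, because a tree is bipartite.
\end{enumerate}
By (P1) and (P2), a branch with root degree $k$ satisfies
\begin{equation}
\E[S^0(t)\,|\,k]=0,\qquad
\E[S^+(t)\,|\,k]=\Prob\bigl(S^+(t)\ne S^-(t)\,\big|\,k\bigr)\ge0 .
\label{eq:sym}
\end{equation}

\subsection{The echo of a fixed spin}

The mean of $S^+$ is the echo that a fixed up spin receives from one neighbor.
To get rid of ties, we also use the following lower bound on $S^+$. For a
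branch with root degree $k$ and a constant $K$, put
\begin{equation}
X(t)=\begin{cases}
S^+(t) & k\le K,\ k\text{ odd},\\
S^0(t) & k\le K,\ k\text{ even},\\
-1 & k>K.
\end{cases}
\end{equation}
Then $X\le S^+$, and in the first two cases the field of the root is odd.

\begin{lemma}
\label{lem:echo}
There are constants $\mu>0$ and $K$ such that $\E S^+(t)\ge\mu\min(t,1)$ for all
$t\ge0$, and $\E X(t)\ge\mu$ for all $t\ge1$.
\end{lemma}

\begin{proof}
Fix an odd $\ell\ge\max(k_0,3)$ and a time $t>0$. Let $Z$ be the spin of the
root of $\cT_\ell$ at time $t$, and let $Z'$ be this spin after the first branch
has been resampled. The root and the other $\ell-1$ branches form a branch with
root degree $\ell$, whose input is the spin of the first child. By (P1), both
$Z$ and $Z'$ lie between the values $S^-(t)$ and $S^+(t)$ of that branch. We
condition on the marks of the root and apply the Efron--Stein inequality
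\cite{BLM} to the $\ell$ independent branches. With (\ref{eq:sym}), this gives
\begin{equation}
\E\,{\rm Var}(Z\,|\,\text{root marks})\le\frac{\ell}{2}\,\E(Z-Z')^2
\le2\ell\,\E[S^+(t)\,|\,\ell].
\label{eq:ES}
\end{equation}

Next we bound the left-hand side from below. Fix the update times of the root.
Its coins are never used, since $\ell$ is odd. Let $Z_\pm$ be the value of $Z$
when the root starts from $\pm1$, and let $p=\Prob(Z_+=Z_-)$. Monotonicity and
spin reversal give $\E Z_+=-\E Z_-=1-p$. Hence the conditional variance is
$1-(1-p)^2\ge p$.

For parallel updating, suppose that all children of the root have degree $\ell$
and that all grandchildren start from $+1$. Then the configuration at time $1$
does not depend on the initial spin of the root, so $p\ge c$. For sequential
updating, suppose that the root updates before time $\min(t,1)$, which has
probability at least $\min(t,1)/2$. If no child updates in $[0,1]$, the initial
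spin of the root is erased before anyone reads it, so $p\ge e^{-\ell}$.

In both cases (\ref{eq:ES}) gives
$\pi(\ell)\,\E[S^+(t)\,|\,\ell]\ge2\mu\min(t,1)$ for a constant $\mu>0$. Choose
$K\ge\ell$ with $\sum_{k>K}\pi(k)\le\mu$. Both claims now follow from
(\ref{eq:sym}).
\end{proof}

\subsection{Persistence of the echo}

Lemma~\ref{lem:echo} concerns one time at a time. A union bound over $[0,T]$
would only freeze vertices whose degree grows with $T$. To avoid this loss, we
show that $X$ changes only a bounded number of times on average.

For sequential updating, a \emph{flip} is a change of the spin. For parallel
updating, it is a time $t\ge2$ with $\sigma(t)\ne\sigma(t-2)$. The next lemma is
the standard energy argument \cite{GO,NNS,BCOTT}, which we give in the form
needed here.

\begin{lemma}
\label{lem:energy}
For odd $k\in[k_0,\Delta]$, the expected total number of flips of the root of
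$\cT_k$ is at most $k/\pi(k)$.
\end{lemma}

\begin{proof}
Join the roots $v,w$ of two independent branches by an edge. The resulting law
is symmetric in $v$ and $w$. Seen from $v$, the tree is $\cT_k$ with $k$ drawn
from $\pi$, and $w$ is one of $k_v$ exchangeable neighbors. In expectations
involving only $w$ and the trajectory of $v$, we may thus replace $\sigma_w$ by
$h_v/k_v$.

For parallel updating, let $e(t)=\E\,\sigma_v(t+1)\sigma_w(t)$. By symmetry,
$e(t-1)=\E\,\sigma_v(t-1)\sigma_w(t)$. Since
$\sigma_v(t+1)h_v(t)=|h_v(t)|$, we obtain
\[
e(t)-e(t-1)=2\,\E\Bigl[\frac{|h_v(t)|}{k_v}\,\one\{v\text{ flips at }t+1\}\Bigr].
\]
For sequential updating, let $e(t)=\E\,\sigma_v(t)\sigma_w(t)$. Flips of $v$ and
of $w$ contribute equally to its change, so
\[
e(t)-e(0)=4\,\E\sum_{\text{flips of $v$ at }t'\le t}\frac{|h_v(t')|}{k_v}.
\]
The claim follows because $|e(t)|\le1$, and $|h_v|\ge1$ when $k_v$ is odd.
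\end{proof}

\begin{lemma}
\label{lem:persist}
For $n$ independent branches,
\begin{equation}
\Prob\Bigl(\sum_{j=1}^nS_j^+(t)<\frac{\mu n}{2}\ \text{ for some }t\in[1,T]\Bigr)
\le Ce^{-\mu^2n/32}.
\label{eq:persist}
\end{equation}
\end{lemma}

\begin{proof}
Let $V(t)$ be the expected number of flips of $X$ up to time $t$, and let
$V=V(T)\le T$. Let $\rho$ be the probability that $S^-(t)=+1$ for all $t\le T$.
We call such a branch \emph{pinned up}. By (P1), its root stays at $+1$ whatever
the input. By (P2), a branch is \emph{pinned down} with the same probability.
We bound $V$ and $\rho$ in terms of each other.

\emph{Step 1: the bound with a prefactor $1+V$.} Group the times in $[1,T]$ by
the value of $\lfloor8V(t)/\mu\rfloor$, and for parallel updating also by
parity. This gives at most $C(1+V)$ blocks. On each block $I$, the process $X$
is non-constant with probability at most $\mu/8$. Hence
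$\E\min_IX\ge3\mu/4$ by Lemma~\ref{lem:echo}. Apply Hoeffding's inequality to
$\sum_j\min_IX_j$, use $X_j\le S_j^+$, and sum over the blocks. The probability
in (\ref{eq:persist}) is then at most
\begin{equation}
C(1+V)\,e^{-\mu^2n/32}.
\label{eq:step1}
\end{equation}

\emph{Step 2: a lower bound on $\rho$.} Let $n=\lceil C'\ln(2+V)\rceil$. Choose
the constant $C'$ so large that $n\ge k_0$, that $\mu n/2\ge2$, that
(\ref{eq:step1}) is at most $1/6$, and that a sum of $n$ fair spins is at least
$2$ with probability at least $1/3$. Since $V\le\Delta$, we have
$n+1\le\Delta$.

Consider a branch with input $-1$ whose root has $n$ children and starts from
$+1$. As long as the root stays at $+1$, its children follow $S_j^+$. Suppose
that $\sum_jS_j^+(t)\ge\mu n/2$ on $[1,T]$. For parallel updating, suppose also
that the initial spins of the children sum to at least $2$. For sequential
updating, suppose instead that the root does not update in $[0,1]$. By
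induction, the root then sees a positive field at each of its updates. Given
the root degree, these events have joint probability at least
$\frac12(\frac13-\frac16)=\frac1{12}$ in the parallel case and
$\frac1{2e}\cdot\frac56>\frac1{12}$ in the sequential case. Therefore
\begin{equation}
\rho\ge\pi(n+1)/12\ge c\,[\ln(2+V)]^{1-\gamma}.
\label{eq:step2}
\end{equation}

\emph{Step 3: an upper bound on $V$.} Let $k\le K$ be odd. With probability
$\rho$, the first branch of $\cT_k$ is pinned up. This event is independent of
the rest of the tree. On it, the root follows the process $X$ of the branch
formed by the root and its other $k-1$ children.

Now let $k\le K$ be even. With probability $\rho^2$, the first branch of
$\cT_{k+1}$ is pinned up and the second is pinned down. Their spins cancel, so
the root follows $S^0=X$ for a branch with root degree $k$.

In both cases Lemma~\ref{lem:energy} applies, to an odd degree of at most $K+1$.
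For $k>K$, the process $X$ never flips. Hence $V\le C\rho^{-2}$.

Together with (\ref{eq:step2}), this gives $V\le C[\ln(2+V)]^{2\gamma-2}$. Since
$V$ is finite, it is bounded by a constant, and (\ref{eq:step1}) becomes
(\ref{eq:persist}).
\end{proof}

We can now bound the field on a hub from below. Call an update \emph{relevant}
if it occurs by time $T$ and is not the parallel update at $t=1$.

\begin{lemma}
\label{lem:margin}
Let a vertex $v$ of degree $k$ be joined to $n=k-2$ independent branches and to
two inputs with values $\pm1$. There is a random variable $\theta\le1$, which
depends only on the marks of $v$ and on the $n$ branches, with the following
properties. For every choice of the inputs, the field $h$ used in any relevant
update of $v$ satisfies
\begin{equation}
\frac{2}{\max(2,|h|)}\le\theta,
\qquad\text{and}\qquad
\E\,\theta\le C\,\frac{\ln^2(k+1)}{k}.
\label{eq:margin}
\end{equation}
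\end{lemma}

For bounded $k$, including $k=1$, we take $\theta=1$. The next two subsections
prove the lemma for large $k$. In each we define a good event $G$ and set
$\theta=1$ outside $G$.

\subsection{Parallel or synchronous updating}

Let $G$ be the event that $s\sum_jS_j^{s}(t)\ge\mu n/2$ for both signs $s$ and
all $1\le t\le T$. By Lemma~\ref{lem:persist} and (P2), it fails with
probability at most $Ce^{-cn}$.

On $G$ we show by induction that $\sigma_v(t)=\sigma_v(t-2)$ for $2\le t\le T$.
Let $s=\sigma_v(t-2)$. By the induction hypothesis, the spins
$\sigma_v(t-2),\sigma_v(t-4),\dots$ all equal $s$. By (P4), child $j$ has spin
$S_j^s(t-1)$ at time $t-1$. Thus $s\,h_v(t-1)\ge\mu n/2-2>2$, which closes the
induction. We may take $\theta=2/(\mu n/2-2)$ on $G$, and then
$\E\theta\le C/k$. \qed

\subsection{Random sequential or asynchronous updating}

Here the echo needs some time to build up, so a hub can flip if it updates very
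early. Let $\tau_1<\tau_2<\dots$ be the update times of $v$, and put
\[
u_0=\frac4\mu\sqrt{\frac{\ln k}{k}},\qquad u_1=\frac{16u_0}{\mu}\le1 .
\]
Let $G$ be the event that the following three conditions hold.
\begin{enumerate}
\item[(a)] $s\sum_jS_j^s(\tau)\ge\frac12\mu n\min(\tau,1)$ for both signs $s$ and
every update time $\tau\in[u_0,T]$ of $v$.
\item[(b)] At most $2nu_0$ of the $n$ children update during $[0,u_0]$.
\item[(c)] $\tau_2>u_1$.
\end{enumerate}
For $\tau\ge1$, condition (a) is covered by Lemma~\ref{lem:persist}. The update
times in $[u_0,1]$ are independent of the branches and have expected number at
most one. For these we use Lemma~\ref{lem:echo} and Hoeffding's inequality.
With a Chernoff bound for (b), we get
\begin{equation}
\Prob(G^{\rm c})\le Ce^{-cn}+2e^{-\mu^2nu_0^2/8}+e^{-nu_0/3}+u_1^2
\le C\,\frac{\ln k}{k}.
\label{eq:Gc}
\end{equation}

The field at the first update differs by at most $2$ from
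$H=\sum_jS_j^{\sigma_v(0)}(\tau_1)$. Assume that $G$ holds and $\tau_1\le T$. If
$\tau_1\ge u_0$, then (a) shows that $v$ does not flip at $\tau_1$. So in every
case $\sigma_v$ has a constant value $s$ on $[u_0,\tau_2)$. As long as it keeps
this value, each child that did not update during $[0,u_0]$ follows $S_j^s$. By
induction, the field at each update $\tau\in[\tau_2,T]$ satisfies
\[
s\,h\ge\tfrac12\mu n\min(\tau,1)-4nu_0-2\ge\tfrac14\mu n\min(\tau_2,1)-2>0,
\]
where we used $4nu_0=\mu nu_1/4$ and (c). Since $2/\max(2,x-2)\le5/(1+x)$ for
$x\ge0$, on $G$ we may take
\[
\theta=\min\Bigl\{1,\ \frac{5\cdot\one\{\tau_1\le T\}}{1+|H|}
+\frac{20}{\mu n\min(\tau_2,1)}\Bigr\}.
\]

The second term has mean at most $C/k$, because $\tau_2$ has density $te^{-t}$.
For the first term we distinguish two cases. If $\tau_1\ge u_0$, condition (a)
bounds it by $C/(k\min(\tau_1,1))$, which contributes at most $Ck^{-1}\ln k$ to
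the mean. If $\tau_1<u_0$, condition on $\tau_1$ and $\sigma_v(0)$, but not on
$G$. Then $H$ is a sum of $n$ independent, identically distributed spins. Each
takes either value with probability at least $1/(2e)$, since it may not yet
have been updated. Every value of $H$ thus has probability at most
$C/\sqrt{k}$, and the conditional mean of $1/(1+|H|)$ is at most
$Ck^{-1/2}\ln k$. As $\Prob(\tau_1<u_0)\le u_0$, this case contributes at most
$Ck^{-1}(\ln k)^{3/2}$. Adding (\ref{eq:Gc}) proves (\ref{eq:margin}). \qed

\section{Effective range of influence}
\label{sec:range}

For $\gamma<3$, graph distance is a poor measure of influence, so we penalize
paths for the degrees they pass through. In any graph, give a walk
$v_0,\dots,v_r$ the \emph{weight} $\prod_{i=0}^{r-1}2k_{v_i}$. The reciprocal
weights of the walks of length $r$ from a given vertex sum to $2^{-r}$. Hence,
for every $W\ge1$,
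\begin{equation}
\#\{\text{walks of weight at most $W$ from a given vertex}\}\le2W .
\label{eq:kraft}
\end{equation}

In $\cT_k$, let $\omega(v)$ be the weight of the path from the root to $v$, and
let $U=\{v:\omega(v)\le W\}$. A vertex $v\in U$ is \emph{inner} if
$2k_v\,\omega(v)\le W$. All neighbors of an inner vertex lie in $U$. The other
vertices of $U$ form the \emph{rim}. Impose on the rim vertices any trajectories
that start from their initial spins, and run the dynamics on the inner
vertices. We call the root \emph{determined} if it is inner and its trajectory
on $[0,T]$ is the same for all such choices. This event depends only on $U$
with its degrees and marks. Put
\[
\eta=\tfrac14\min(1,\gamma-2).
\]

\begin{lemma}
\label{lem:range}
The root of $\cT_k$ fails to be determined with probability at most
$Ck^{3\eta}\,W^{-\eta}e^{CT}$.
\end{lemma}

\begin{proof}
We may assume $2k\le W$, since otherwise the bound is trivial. Let $\sigma$ be
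the dynamics on the whole tree. If the root is not determined, some choice on
the rim produces trajectories $\sigma'$ on $U$ that differ from $\sigma$ at the
root by time $T$. We trace this disagreement backwards in time, as is usual for
Glauber dynamics \cite{HS}, but we average over the possible paths.

Let $t_v$ be the first time at which $\sigma_v\ne\sigma'_v$. If $v$ is inner and
$t_v\le T$, then $t_v$ is an update time of $v$. The update is relevant, because
$\sigma$ and $\sigma'$ agree on $U$ at time $0$. The two fields $h,h'$ give
different outcomes with the same coin, so $h\ne h'$ and $hh'\le0$. As they have
the same parity, $|h-h'|\ge\max(2,|h|)$. Hence at least $\max(2,|h|)/2$
neighbors $w$ of $v$ have $t_w<t_v$.

Start at the root, step repeatedly to a uniformly chosen neighbor with an
earlier first disagreement, and stop at the rim. The times decrease, so this
walk never backtracks and does reach the rim. Consider a path $v_0,\dots,v_r$
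from the root. For $i<r$, let $\theta_i$ be the variable of
Lemma~\ref{lem:margin} at $v_i$, with the two neighbors on the path as inputs.
At the root, any other neighbor serves as the second input. Let $A$ be the event
that $v_0,\dots,v_{r-1}$ have strictly decreasing update times in $(0,T]$. The
walk follows this path with probability at most $\one_A\prod_{i<r}\theta_i$.
These probabilities sum to one, and a path that ends on the rim has
$\prod_{i\le r}2k_{v_i}>W$. Therefore
\begin{equation}
\one\{\text{root not determined}\}\le W^{-\eta}\sum_{r\ge1}\ \sum_{v_0,\dots,v_r}
\one_A\,(2k_{v_r})^{\eta}\prod_{i<r}(2k_{v_i})^{\eta}\,\theta_i ,
\label{eq:paths}
\end{equation}
where the inner sum now runs over all paths of length $r$ from the root.

Condition on the degrees along a path. The $\theta_i$ are then independent,
since they depend on disjoint parts of the tree. Also $\Prob(A)\le T^r/r!$. For
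sequential updating this is the expected number of decreasing sequences of
updates. For parallel updating, $A$ requires $r\le T$, and then $T^r/r!\ge1$.
H\"older's inequality and $\theta_i\le1$ give
\[
\E\Bigl[\one_A\prod_{i<r}\theta_i\Bigr]
\le\Bigl(\frac{T^r}{r!}\Bigr)^{\eta}\prod_{i<r}(\E\theta_i)^{1-\eta}.
\]
A path can leave a vertex of degree $\ell$ in at most $\ell$ ways. By
(\ref{eq:margin}), such a vertex contributes a factor of at most
$\ell\,(2\ell)^\eta(\E\theta)^{1-\eta}\le C\ell^{3\eta}$ to the mean of
(\ref{eq:paths}). The same bound holds for the factor of the last vertex. Since
$3\eta<\gamma-2$, there is a constant $\lambda$ with
$\sum_\ell\pi(\ell)\,C\ell^{3\eta}\le\lambda$. The mean of (\ref{eq:paths}) is
thus at most
\[
Ck^{3\eta}W^{-\eta}\sum_{r\ge1}\lambda^r\Bigl(\frac{T^r}{r!}\Bigr)^{\eta}.
\]
With $x=(2\lambda)^{1/\eta}$, the $r$th term of the sum equals
$2^{-r}[(xT)^r/r!]^\eta\le2^{-r}e^{\eta xT}$. This proves the lemma.
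\end{proof}

\section{Results for random multi-networks}
\label{sec:multi}

\begin{proposition}
For multi-networks with a random initial pattern, the conclusion
{\rm(\ref{eq:main})}, including the statement about $F$, holds for
$N^{-\delta}\le\beta\le\beta_0$ with probability at least $1-e^{-3\beta N}$.
\end{proposition}

\begin{proof}
We choose
\[
\Delta=\beta^{-1/8},\qquad W=\Delta^{\eta},\qquad
\varepsilon=W^{-\eta/2},\qquad T=c\ln\Delta .
\]
Here $c$ is so small that the bound of Lemma~\ref{lem:range} is at most
$Ck^{3\eta}\varepsilon$. For small $\beta_0$, the cut-off $\Delta$ is large and
$1\le T\le\Delta$. Note that $\varepsilon\ge\Delta^{-1/32}$ and $\beta N\ge1$.

\emph{Step 1: most vertices are determined.} Explore the network from a vertex
$i$ by revealing, in breadth-first order, the partners of the half-edges of
inner vertices. Inner vertices are defined by path weights as before. Stop and
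call $i$ \emph{irregular} if a vertex is found twice or if some vertex found,
including $i$, has degree above $\Delta$. Otherwise $i$ is \emph{regular}, and
the exploration yields a tree $U_i$. By (\ref{eq:kraft}), it takes at most $2W$
steps.

Call $i$ \emph{good} if it is regular and determined in $U_i$. Let $Y_i(t)$ be
the determined trajectory if $i$ is good, and let $Y_i=0$ otherwise. The inner
vertices of $U_i$ have no edges outside $U_i$. Consequently,
\begin{equation}
\sigma_i(t)=Y_i(t)\ \text{ for all }t\le T,
\qquad\text{if $i$ is good and }U_i\cap F=\emptyset .
\label{eq:good}
\end{equation}

Each step of the exploration selects a uniformly random unpaired half-edge. The
vertices found so far hold at most $2W\Delta$ half-edges. By (\ref{eq:D}), we
can couple the step to the discovery of a new vertex with degree drawn from
$\pi$, with an error probability of at most
\[
C\bigl(N^{-\delta}+\Delta^{2-\gamma}+W\Delta/N\bigr)\le CW^{-4}.
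\]
For $k_i\le\Delta$, the whole exploration therefore agrees with that of
$\cT_{k_i}$ except with probability $CW^{-3}\le C\varepsilon$.
Lemma~\ref{lem:range} gives
$\Prob(i\text{ not good})\le C\varepsilon k_i^{3\eta}$. For $k_i>\Delta$ this
bound is trivial. Using (\ref{eq:D}) again,
\begin{equation}
\frac1N\sum_ik_i\,\Prob(i\text{ not good})
\le N^{-\delta}+C\varepsilon\sum_kk^{1+3\eta}P(k)\le C\varepsilon .
\label{eq:bad}
\end{equation}

\emph{Step 2: concentration.} Suppose that $i$ is regular and $v\in U_i$. The
reversed path from $v$ to $i$ has weight at most $W\Delta\le\Delta^2$. By
(\ref{eq:kraft}),
\begin{equation}
\text{each vertex lies in $U_i$ for at most $2\Delta^2$ regular vertices }i .
\label{eq:overlap}
\end{equation}
Let $\Phi=\sum_ib_ig_i$, where $b_i=1$ for all $i$ or $b_i=k_i$ for all $i$. Here
$g_i\in[-1,1]$ is a function of the marked tree $U_i$, and $g_i=0$ for irregular
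$i$. By (\ref{eq:overlap}), changing the marks of one vertex changes $\Phi$ by
at most $4\Delta^3$.

Now switch the ends of two edges. This can alter $g_i$ only if, before or after
the switch, $i$ is regular and $U_i$ contains one of the four end vertices. So
$\Phi$ changes by at most $32\Delta^3$.

Reveal the $M$ pairs one at a time, and then the marks of the $N$ vertices. The
completions that follow two different choices of the next pair are matched
bijectively by a single switch \cite{Wormald}. Thus the conditional means of
$\Phi$ form a martingale with increments of at most $32\Delta^3$. Azuma's
inequality gives
\begin{equation}
\Prob\bigl(|\Phi-\E\Phi|>\varepsilon N\bigr)
\le2\exp(-c\,\varepsilon^2N/\Delta^6)\le2e^{-\Delta\beta N}.
\label{eq:azuma}
\end{equation}

\emph{Step 3: the order parameters.} Take a grid of times in $[0,T]$, consisting
of the integers for parallel updating and of the multiples of $\varepsilon$ for
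sequential updating. Apply (\ref{eq:azuma}) to the following choices of $g_i$.
\begin{enumerate}
\item[(i)] The indicator that $i$ is good. Its mean is controlled by
(\ref{eq:bad}).
\item[(ii)] The value $Y_i(t)$ at a grid time. Its mean vanishes by spin
reversal.
\item[(iii)] For sequential updating, the indicator that $i$ is regular and
updates in $(t,t+\varepsilon]$, for a grid time $t$. Its mean is at most
$\varepsilon$.
\end{enumerate}
These are at most $CT/\varepsilon\le\Delta/2$ functions. All of them are within
$\varepsilon N$ of their means, except with probability
$\Delta e^{-\Delta\beta N}\le e^{-4\beta N}$.

On this event, the vertices that are not good have total degree at most
$C\varepsilon N$. Moreover $|\sum_ib_iY_i(t)|\le C\varepsilon N$ for all
$t\le T$, because $Y_i$ changes only when $i$ updates. By (\ref{eq:overlap}),
for any $F$ with $|F|\le\beta N$, the good vertices whose tree meets $F$ have
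total degree at most $2\Delta^3\beta N\le\varepsilon N$. Hence (\ref{eq:good})
yields
\[
|\Lambda(t)|+|y(t)|\le C\varepsilon=C\beta^{\eta^2/16}
\qquad\text{for all }t\le T\text{ and all such }F .
\]

Finally, the successive updates of the Poisson clocks form the random
sequential chain with time step $1/N$. At least $NT/2$ of them occur by time
$T$, except with probability $e^{-NT/8}\le e^{-4\beta N}$. The bound therefore
holds for that chain up to time $T/2$. Taking $\alpha$ and $\beta_0$ small
enough completes the proof.
\end{proof}

\section{Results for random simple-networks}
\label{sec:simple}

For $\gamma<3$, a multi-network is very unlikely to be simple, and
simple-networks have degree correlations. We need not analyze these
correlations, because the failure probability in the Proposition is much smaller
than the probability of being simple. Put
\[
a=\tfrac12\min\bigl(\delta,(\gamma-2)/5\bigr).
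\]

\begin{lemma}
\label{lem:simple}
For large $N$, the multi-network is simple with probability at least
$\exp(-N^{1-a})$.
\end{lemma}

\begin{proof}
Call a vertex large if its degree exceeds $N^{1/5}$. By (\ref{eq:D}), the large
vertices have total degree $D\le CN^{1-2a}$. Pair their half-edges first, one at
a time, and require each to go to a vertex that is not large and has not been
used before. Each step succeeds with probability at least $(N-2D)/2M\ge c$.

What remains is a uniform pairing with degrees $d_i\le N^{1/5}$ and
$m=M-D\ge N/4$ edges. If it is simple, so is the whole network. McKay
\cite{McKay} showed that a uniform pairing with $\max_id_i=o(m^{1/4})$ is simple
with probability $\exp(-\nu-\nu^2+o(1))$, where $\nu=\sum_id_i(d_i-1)/4m$. Here
$\nu\le N^{1/5}$. The network is thus simple with probability at least
$\exp(-CN^{1-2a}-CN^{2/5})$, which proves the lemma because $a\le1/4$.
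\end{proof}

\begin{proof}[Proof of the Theorem]
The Appendix shows that, for large even $N$, a random initial pattern is
balanced with probability at least $\exp(-N^{1-a})$. This event is independent
of the pairing. For $\beta\ge N^{-a}$, conditioning on a simple network, on a
balanced pattern, or on both therefore multiplies probabilities by at most
$e^{2\beta N}$. The Proposition then gives a failure probability of at most
$e^{-\beta N}$.
\end{proof}

\section{Conclusion and discussion}
\label{sec:end}

We have shown that disordered patterns survive for a time of at least order
$\ln N$ on random scale-free networks with any exponent $\gamma>2$. This covers
all four combinations of network ensemble and updating scheme considered in
Ref.~\cite{ZL07}. It excludes the bounded decay time predicted for
$\gamma<5/2$, as well as the law $\ln N/\ln\ln N$ predicted for parallel
updating at $\gamma=5/2$.

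The proof also locates the error of the mean-field approximation. If the $k$
neighbors of a vertex were independent, one of them would decide its update with
probability of order $k^{-1/2}$. The amplification of a small bias would be
governed by
\[
\sum_k\pi(k)\,k\cdot k^{-1/2}\sim\sum_kk^{3/2-\gamma},
\]
which diverges with the cut-off for $\gamma\le5/2$. On a fixed network the
neighbors have this independence only at the start. For parallel updating, a hub
follows its surroundings in the first step and then repeats itself with period
two. For sequential updating, it typically never flips within the time horizon.
Lemma~\ref{lem:margin} replaces $k^{-1/2}$ by at most $Ck^{-1}\ln^2(k+1)$, and
the corresponding sum converges for every $\gamma>2$.

Our result has two limitations. First, the constants are not optimized, and the
coefficient of $\ln N$ in (\ref{eq:td}) is small. The theorem contradicts the
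extrapolation of the data in Ref.~\cite{ZL07} to large $N$, but says nothing
quantitative about the simulated sizes $N\le2^{18}$. Second, we prove no upper
bound on $t_d$. The simulations of Ref.~\cite{CPS} suggest that, at least for
small $k_0$, the decay time grows faster than $\ln N$ or is infinite. Deciding
this is related to the question whether an arbitrarily small bias orders the
infinite tree, which was raised for regular trees in Ref.~\cite{KM}.

\section*{Appendix: Degree sequences and balanced patterns}

\emph{Random degree sequences.} Draw the degrees independently from $P$, and
choose $0<b\le1$ with $\gamma(1-b/2)>2$. Then
\[
\E\,|N_k/N-P(k)|\le\min\bigl(2P(k),\sqrt{P(k)/N}\,\bigr)
\le2N^{-b/2}P(k)^{1-b/2}.
\]
The left-hand side of (\ref{eq:D}) therefore has mean $O(N^{-b/2})$. By Markov's
inequality, (\ref{eq:D}) holds for any $\delta<b/2$ with probability tending to
one. Requiring an even sum and $k_i\le N-1$, as in Ref.~\cite{ZL07}, conditions
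on an event whose probability is bounded below, so the conclusion is unchanged.
The cut-off $N^{1/2}$ of Ref.~\cite{CPS} adds a term $O(N^{-(\gamma-2)/2})$ to
the mean, which at most reduces $\delta$.

\emph{Balanced patterns.} Let $N$ be large and even, and let $k_{\max}$ be the
largest degree. If $k_{\max}\ge N^{1/2}$, then $P(k_{\max})\le1/2N$, and
(\ref{eq:D}) gives $k_{\max}\le2N^{1-\delta}$. Since $\delta\le1/2$, this bound
holds in every case.

Sort the vertices by decreasing degree and give them the spins $+,-,+,-,\dots$.
Then $\sum_i\sigma_i=0$, and $d=\sum_ik_i\sigma_i$ is an even number in
$[0,k_{\max}]$. Reverse $d/2$ up spins of degree $k_0+1$ and $d/2$ down spins of
degree $k_0$. There are enough of these by (\ref{eq:D}). The resulting pattern
is balanced. Its spin sums $m_k$ within the degree classes satisfy
$\sum_k|m_k|\le3k_{\max}$.

Every pattern with the same sums $m_k$ is balanced too. For $N_k$ fair spins,
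the most likely sum has probability at least $1/(N+1)$, and the probabilities of
adjacent sums differ by a factor of at most $N$. A random pattern is therefore
balanced with probability at least
\[
\prod_{k:\,N_k>0}(N+1)^{-1-|m_k|}\ge(N+1)^{-4k_{\max}}\ge\exp(-N^{1-a}).
\]

\end{document}
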